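\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\bi}{\underline{i}}
\newcommand{\bj}{\underline{j}}
\newcommand{\bu}{\underline{u}}
\newcommand{\bv}{\underline{v}}
\newcommand{\bz}{\underline{z}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\ber}{\nu_{\lambda}}
\newcommand{\onf}{\overline{\nu}_{\lambda}}
\newcommand{\EE}{\mathscr E}
\newcommand{\LL}{\mathscr L}
\newcommand{\BB}{\mathscr B}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoreminf}{Informal version of the main theorem}
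\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A short proof of the dimension formulae for shrinking targets on Przytycki--Urba\'nski fractals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jordan and Koivusalo determined the Hausdorff dimension of the set of points of a Przytycki--Urba\'nski fractal whose orbits enter exponentially shrinking balls infinitely often. Their theorem has three cases, and each lower bound is obtained from its own Cantor construction. We give a short proof of the whole theorem. It uses only the uniform Bernoulli measure conditioned on a single visit to the target, and one correlation estimate for this measure serves all three cases. Transversality enters through a count of pairs of finite sums in which the target plays no part.
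\end{abstract}

\section{Introduction}

Given a map $T$ of a metric space $X$, a centre $z\in X$ and radii $r_n\to0$, the associated \emph{shrinking target set} is
\[
\limsup_{n\to\infty}T^{-n}(B(z,r_n)),
\]
the set of points that lie in $B(z,r_n)$ at time $n$ for infinitely many $n$. The study of its Hausdorff dimension goes back to Hill and Velani \cite{HV}; see \cite{HHL} for a recent survey.

Suppose that $X$ is the attractor of an iterated function system and that $T$ inverts the contractions. For similarities the pre-images of a ball are again balls, and the problem is well understood. For affine maps the pre-images are long and thin, and their relative position matters. Koivusalo and Ram\'irez \cite{KR} and B\'ar\'any and Troscheit \cite{BT} treated cylinder targets for generic translations, and B\'ar\'any and Rams \cite{BR} treated balls on Bedford--McMullen carpets. Jordan and Koivusalo \cite{JK} then solved the problem for balls on the self-affine sets of Przytycki and Urba\'nski \cite{PU}, which have no grid structure. These sets are generated by two maps that contract by $\lambda>\frac12$ horizontally and by $\frac12$ vertically. The result, stated in full as Theorem \ref{thm:main}, is as follows.

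\begin{theoreminf}[Jordan and Koivusalo]
For radii $r_n=\gamma^n$, the dimension of the shrinking target set has an explicit formula in each of these situations:
\begin{itemize}
\item[(1)] $2\lambda\gamma\le1$, $\lambda$ is exponentially separated, and the centre is arbitrary;
\item[(2)] $2\lambda\gamma\ge1$, $\lambda$ is exponentially separated, and the first coordinate of the centre has only one $\lambda$-expansion;
\item[(3)] $2\lambda\gamma\ge1$, $\lambda$ is typical in the region of transversality, and the centre is typical.
\end{itemize}
\end{theoreminf}

The difficulty is in the lower bounds. In \cite{JK}, each case has its own measure on a Cantor set of sparse returns, and these measures are estimated in twelve ranges of scales altogether. In case (3) the energy of a measure that varies with $\lambda$ has to be integrated over $\lambda$. This calls for estimates that are uniform on large sets of parameters, and for a localisation to short parameter intervals.

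The purpose of this note is to give a simpler proof. It rests on three observations.

First, one return time is enough. A soft argument (Lemma \ref{lem:limsup}) reduces the problem to the measures $\mu_n$ obtained by conditioning the Bernoulli measure on a visit to the target at time $n$. The same $\mu_n$ work in all three cases.

Second, the centre affects the estimate for $\mu_n$ only through one number, the measure of the target. A lower bound for this number is trivial in case (2) and comes from box counting in case (3). We never have to describe how the expansions of the centre branch.

Third, the $2^n$ pre-images of the target are translates of each other, and the translations do not depend on the target. Transversality can therefore be applied once, to the translations alone (Lemma \ref{lem:pairs}). After that $\lambda$ stays fixed.

The only deep result we quote is Shmerkin's bound for Bernoulli convolutions \cite{Shmerkin}, which is also an input to \cite{JK}. No lemma of \cite{JK} is assumed. However, the covers behind the upper bounds come from that paper, as does the idea of combining Shmerkin's bound with transversality. Lemma \ref{lem:limsup} is a symbolic relative of the Frostman type lemma of Persson and Reeve \cite{PR}, who applied their lemma to approximation by $\lambda$-expansions. Its proof combines their truncation of the energy with a product of densities, a device known from random covering problems \cite{FJJS,EJJ}. The averaging in Lemma \ref{lem:pairs} is the classical one of \cite{Solomyak,PS}, which was applied to pair correlations of finite sums in \cite{BS}.

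\section{Problem set-up and statement of results}\label{sec:setup}

Let $\lambda\in(\frac12,1)$, and let $F$ be the attractor of the two maps
\[
f_i(x,y)=\bigl(\lambda x+i(1-\lambda),\tfrac12(y+i)\bigr),\qquad i\in\{0,1\}.
\]
We use the maximum norm on $\R^2$, and $Q(z,\rho)$ is the closed ball of radius $\rho$ about $z$. Lebesgue measure on $\R$ is denoted by $\LL$.

Put $\Sigma=\{0,1\}^{\N}$ and $\Sigma_m=\{0,1\}^m$. The shift $\sigma$ deletes the first digit of a finite or infinite word. We write $\bi|_m$ for the first $m$ digits of $\bi$, $|\bi\wedge\bj|$ for the length of the longest common prefix of $\bi$ and $\bj$, and $[\bu]\subset\Sigma$ for the cylinder of a finite word $\bu$. For finite and infinite words define
\[
\pi_I(\bi)=(1-\lambda)\sum_{k\ge1}i_k\lambda^{k-1},\qquad \pi(\bi)=\Bigl(\pi_I(\bi),\sum_{k\ge1}i_k2^{-k}\Bigr).
\]
Then $\pi(\Sigma)=F$ and $\pi_I(\Sigma)=[0,1]$. For $\bu\in\Sigma_m$ we have $\pi_I(\bu\,\bi)=\pi_I(\bu)+\lambda^m\pi_I(\bi)$, and the set $\pi[\bu]=f_{u_1}\circ\dots\circ f_{u_m}(F)$ lies in a rectangle of width $\lambda^m$ and height $2^{-m}$.

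A common point of $f_0(F)$ and $f_1(F)$ would have height $\frac12$, so it would equal both $\pi(0111\dots)=(\lambda,\frac12)$ and $\pi(1000\dots)=(1-\lambda,\frac12)$. Hence these two compact sets are at some distance $\delta\in(0,1]$ from each other. Each $f_i$ at worst halves distances, so
\begin{equation}\label{eq:sep}
|\pi(\bi)-\pi(\bj)|\ge\delta\,2^{-|\bi\wedge\bj|}\qquad\text{for all }\bi\ne\bj\text{ in }\Sigma.
\end{equation}
Thus $\pi\colon\Sigma\to F$ is a homeomorphism, and $E=\pi\circ\sigma\circ\pi^{-1}$ is the expanding map with inverse branches $f_0,f_1$. For $z=\pi(\bz)\in F$ and $\gamma\in(0,1)$, set $Q_n=Q(z,\gamma^n)$ and
\[
R^*=R^*(z,\lambda,\gamma)=\limsup_{n\to\infty}E^{-n}(Q_n).
\]

\begin{definition}
Let $\nu$ be the $(\frac12,\frac12)$-Bernoulli measure on $\Sigma$. Its images are the measure $\onf=\pi_*\nu$ on $F$ and the \emph{Bernoulli convolution} $\ber=(\pi_I)_*\nu$ on $[0,1]$.
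\end{definition}

\begin{definition}
Let $\mathscr P_n$ consist of the non-zero polynomials of degree at most $n$ with coefficients in $\{-1,0,1\}$. A parameter $\lambda\in(\frac12,1)$ is \emph{exponentially separated} if $\frac1n\log\min_{P\in\mathscr P_n}|P(\lambda)|$ does not tend to $-\infty$. The set of such parameters is denoted by $\EE$. By Hochman \cite{Hochman}, $(\frac12,1)\setminus\EE$ has Hausdorff dimension zero.
\end{definition}

\begin{definition}
Let $\BB$ consist of the power series $1+\sum_{k\ge1}c_kx^k$ with $c_k\in\{-1,0,1\}$. The \emph{region of transversality} is the largest interval $(\frac12,\bar\lambda)$ in which no member of $\BB$ has a multiple zero. Numerically, $\bar\lambda\approx0.668$; see \cite{SS}.
\end{definition}

\begin{definition}
A number $x\in[0,1]$ has a \emph{unique $\lambda$-expansion} if exactly one $\bi\in\Sigma$ satisfies $\pi_I(\bi)=x$.
\end{definition}

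The following is \cite[Theorem 2.5]{JK}. We state it with the endpoint $2\lambda\gamma=1$ included throughout, and with exceptional sets in (3) that do not depend on $\gamma$, so that it also contains \cite[Corollary 2.6]{JK}.

\begin{theorem}\label{thm:main}
In the following, $\gamma$ ranges over $(0,1)$.
\begin{itemize}
\item[(1)] If $\lambda\in\EE$ and $2\lambda\gamma\le1$, then every $z\in F$ satisfies
\[
\dimH R^*(z,\lambda,\gamma)=\frac{-\log2}{\log(\lambda\gamma)}.
\]
\item[(2)] If $\lambda\in\EE$, $2\lambda\gamma\ge1$, and the first coordinate of $z\in F$ has a unique $\lambda$-expansion, then
\[
\dimH R^*(z,\lambda,\gamma)=2+\frac{\log\lambda}{\log2}-\frac{\log\gamma}{\log(\lambda\gamma)}.
\]
\item[(3)] For $\LL$-almost every $\lambda\in(\frac12,\bar\lambda)$ and $\onf$-almost every $z\in F$, every $\gamma$ with $2\lambda\gamma\ge1$ satisfies
\[
\dimH R^*(z,\lambda,\gamma)=\frac{2\log2+\log\lambda}{\log(2/\gamma)}.
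\]
\end{itemize}
\end{theorem}

The set $R^*$ grows with $\gamma$, and the three values are continuous in $\gamma$ and equal to $1$ when $2\lambda\gamma=1$. So the theorem is unaffected if $\gamma^n$ is taken to be the side of the target instead of its radius.

It is convenient to work with exponents. Write
\[
\lambda=2^{-a},\qquad\gamma=2^{-b},\qquad D=2-a,\qquad w=w_n=(\lambda\gamma)^n,
\]
so that $0<a<1$ and $b>0$. Let $s$ denote the dimension claimed in the case at hand. In case (1) we have $a+b\ge1$, and
\begin{equation}\label{eq:s1}
s=\frac1{a+b}\le1,\qquad w^s=2^{-n}.
\end{equation}
In cases (2) and (3) we have $a+b\le1$, and the two values take the common form
\begin{equation}\label{eq:s23}
s=1+\frac{1-a-b}{q},\qquad\text{where } q=\begin{cases}1+b/a&\text{in case (2)},\\ 1+b&\text{in case (3)}.\end{cases}
\end{equation}
In these two cases $q>1$, $1\le s\le D$, and
\begin{equation}\label{eq:width}
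2^nw=2^{(s-1)qn}\ge1.
\end{equation}

Section \ref{sec:prel} collects the tools. The inequality $\dimH R^*\le s$ is proved in Section \ref{sec:upper}, and the reverse inequality in Section \ref{sec:lower}.

\section{Preliminaries}\label{sec:prel}

We write $A\lesssim B$ if $A/B$ is bounded by a constant. The constant may depend on $\lambda$, $\gamma$, $z$ and $\epsilon$, but not on times, scales or words. Throughout, $\epsilon\in(0,1)$.

\begin{theorem}[Shmerkin {\cite[Theorem 1.5]{Shmerkin}}]\label{thm:shmerkin}
If $\lambda\in\EE$, then for every $\epsilon$ we have $\ber(J)\lesssim|J|^{1-\epsilon}$ for all intervals $J\subset\R$.
\end{theorem}

After rescaling, this says that for $\lambda\in\EE$ and $\bu\in\Sigma_m$,
\begin{equation}\label{eq:frostman}
\nu\bigl(\pi_I^{-1}(J)\bigm|[\bu]\bigr)\lesssim(\lambda^{-m}|J|)^{1-\epsilon}.
\end{equation}

Next we recall the standard transversality estimate \cite{Solomyak,PS}, with its proof.

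\begin{lemma}\label{lem:trans}
For each $[\lambda_0,\lambda_1]\subset(\frac12,\bar\lambda)$ there is $K>0$ such that for all $g\in\BB$ and $\rho>0$,
\[
\LL\{\lambda\in[\lambda_0,\lambda_1]:|g(\lambda)|\le\rho\}\le K\rho.
\]
\end{lemma}

\begin{proof}
By compactness of $\{-1,0,1\}^\N\times[\lambda_0,\lambda_1]$, there is $\eta>0$ with $\max\{|g|,|g'|\}\ge2\eta$ on $[\lambda_0,\lambda_1]$ for all $g\in\BB$. We may assume that $\rho<\eta$. As $g'$ and $g''$ are uniformly bounded, we can cut $[\lambda_0,\lambda_1]$ into finitely many intervals, independent of $g$, on which $g$ and $g'$ vary by at most $\eta$. On each of them, either $|g|\ge\eta$ throughout or $|g'|\ge\eta$ throughout. So each contributes at most $2\rho/\eta$.
\end{proof}

For $m\ge0$ and $\rho>0$, consider the proportion of close pairs of finite sums,
\[
p_m(\rho)=4^{-m}\,\#\{(\bu,\bv)\in\Sigma_m\times\Sigma_m:|\pi_I(\bu)-\pi_I(\bv)|\le\rho\}.
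\]
Exponential separation controls this down to the scale $\lambda^m$, and transversality controls it down to $2^{-m}$.

\begin{lemma}\label{lem:pairs}
The estimate
\begin{equation}\label{eq:pairs}
p_m(\rho)\lesssim(\rho+\kappa^m)^{1-\epsilon}\qquad\text{for every }\epsilon
\end{equation}
holds with $\kappa=\lambda$ for all $\lambda\in\EE$, and with $\kappa=\frac12$ for $\LL$-almost all $\lambda\in(\frac12,\bar\lambda)$.
\end{lemma}

\begin{proof}
Fix $\bv$. The cylinders $[\bu]$ counted by $p_m(\rho)$ have measure $2^{-m}$ each, and $\pi_I$ maps them all into one interval of length $2\rho+\lambda^m$. So the first claim follows from Theorem \ref{thm:shmerkin}.

For the second, fix $[\lambda_0,\lambda_1]\subset(\frac12,\bar\lambda)$. A proportion $2^{-m}$ of the pairs have $\bu=\bv$. For $0\le l<m$, a proportion $2^{-l-1}$ have $|\bu\wedge\bv|=l$, and for these $\pi_I(\bu)-\pi_I(\bv)=\pm(1-\lambda)\lambda^lg(\lambda)$ with $g\in\BB$. By Lemma \ref{lem:trans} and $2\lambda_0>1$,
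\[
\int_{\lambda_0}^{\lambda_1}p_m(\rho)\dd\lambda\le2^{-m}+\sum_{l\ge0}2^{-l-1}\frac{K\rho}{(1-\lambda_1)\lambda_0^{l}}\le2^{-m}+K'\rho,
\]
where $K'$ depends only on $\lambda_0$ and $\lambda_1$. Hence $\sum_{m\ge1}m^{-3}\sum_{k=0}^m2^kp_m(2^{-k})$ has a finite integral over $[\lambda_0,\lambda_1]$. This sum is therefore finite for almost every $\lambda\in(\frac12,\bar\lambda)$. Take such a $\lambda$ that also lies in $\EE$. Since $p_m$ is monotone in $\rho$, we get $p_m(\rho)\lesssim m^3(\rho+2^{-m})$ for all $m\ge1$ and $\rho>0$. If $\rho\le\lambda^m$, then $m^3\lesssim(\rho+2^{-m})^{-\epsilon}$, and we are done. If $\rho>\lambda^m$, the first claim gives $p_m(\rho)\lesssim\rho^{1-\epsilon}$. The case $m=0$ is trivial.
\end{proof}

The next two lemmas are all that we need to know about the centre. The first replaces a subexponential bound that \cite{JK} takes from \cite{BSS}.

\begin{lemma}\label{lem:unique}
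Suppose that $x=\pi_I(\bz)$ has a unique $\lambda$-expansion. Then the sequences $\bi\in\Sigma$ with $|\pi_I(\bi)-x|\le(1-\lambda)\lambda^m$ have at most $m+1$ different prefixes of length $m$.
\end{lemma}

\begin{proof}
Suppose that such an $\bi$ first differs from $\bz$ in place $l\le m$. It suffices to show that $l$ determines $\bi|_m$. By the symmetry that exchanges the two digits, we may assume that $z_l=0$ and $i_l=1$. Put $\bu=\bi|_l$. The intervals $\pi_I[\bu]$ and $\pi_I[\bz|_{l-1}]$ have the same right endpoint. The second contains $x$, and by uniqueness the first does not. Hence $x<\pi_I(\bu)$, and
\[
(1-\lambda)\sum_{k>l}i_k\lambda^{k-1}=\pi_I(\bi)-\pi_I(\bu)<(1-\lambda)\lambda^m.
\]
This forces $i_k=0$ for $l<k\le m$.
\end{proof}

\begin{lemma}\label{lem:typical}
For $\onf$-almost every $z$ and every $\epsilon$, we have $\onf(Q(z,\rho))\gtrsim\rho^{D+\epsilon}$ for $0<\rho\le1$.
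\end{lemma}

\begin{proof}
Covering each $\pi[\bu]$ with $\bu\in\Sigma_m$ separately, we cover $F$ by $2^m\lceil(2\lambda)^m\rceil\lesssim2^{Dm}$ squares of side $2^{-m}$. Those of measure less than $2^{-(D+\epsilon)m}$ have total measure $\lesssim2^{-\epsilon m}$. By the Borel--Cantelli lemma, almost every $z$ avoids these squares for all large $m$, and then $\onf(Q(z,2^{-m}))\ge2^{-(D+\epsilon)m}$. Now use monotonicity in $\rho$, and let $\epsilon$ run through a sequence tending to $0$.
\end{proof}

The last lemma allows us to consider one return time only.

\begin{lemma}\label{lem:limsup}
For $n\ge1$, let $C_n\subset\Sigma$ be a non-empty finite union of cylinders, and let $\mu_n=\nu(\,\cdot\mid\sigma^{-n}C_n)$. Suppose that there are $\alpha,K>0$ such that
\[
\mu_n\times\mu_n\{(\bi,\bj):|\pi(\bi)-\pi(\bj)|\le\rho\}\le K\rho^\alpha\qquad\text{for all }n\ge1\text{ and }\rho>0.
\]
Then $\dimH\pi(\limsup_n\sigma^{-n}C_n)\ge\alpha$.
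\end{lemma}

\begin{proof}
Fix $0<t<\alpha$. Put $\Phi(\bi,\bj)=|\pi(\bi)-\pi(\bj)|^{-t}$ and $I_t(\mu)=\iint\Phi\dd\mu\dd\mu$. For $L>0$, split $\Phi$ into the continuous function $\min\{\Phi,L\}$ and the remainder $(\Phi-L)^+$. By hypothesis,
\[
\iint(\Phi-L)^+\dd\mu_n\dd\mu_n=\int_L^\infty\mu_n\times\mu_n\{\Phi>y\}\dd y\le K\int_L^\infty y^{-\alpha/t}\dd y.
\]
The right side is finite, is independent of $n$, and tends to $0$ as $L\to\infty$. Also $\mu_n\to\nu$ weakly, because the two measures agree on cylinders of length $n$. It follows that $I_t(\mu_1)<\infty$, and that
\begin{equation}\label{eq:energy}
\limsup_{n\to\infty}I_t(\phi\mu_n)\le I_t(\phi\nu)\qquad\text{for every continuous }\phi\ge0.
\end{equation}

The density $h_n=\mathrm d\mu_n/\mathrm d\nu$ depends on finitely many digits, none of them among the first $n$. We choose $1=n_1<n_2<\cdots$ so that the products $\phi_m=h_{n_1}\cdots h_{n_m}$ satisfy
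\[
\int\phi_m\dd\nu=1\qquad\text{and}\qquad I_t(\phi_m\nu)<I_t(\mu_1)+1.
\]
Both conditions hold for $m=1$. If they hold for $m$, then they hold for $m+1$ whenever $n_{m+1}$ is large enough: the first by independence, and the second by \eqref{eq:energy}, since $\phi_{m+1}\nu=\phi_m\mu_{n_{m+1}}$.

Let $\mu$ be a weak limit point of the probability measures $\phi_m\nu$. It gives full mass to each of the closed sets $\sigma^{-n_m}C_{n_m}$, and $I_t(\mu)<\infty$ by lower semicontinuity. So $\pi(\bigcap_m\sigma^{-n_m}C_{n_m})$ carries a probability measure of finite $t$-energy, and therefore has dimension at least $t$ \cite[Theorem 4.13]{Falconer}. Let $t\to\alpha$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The set $E^{-n}(Q_n)$ is the union of $2^n$ translates of the image of $F\cap Q_n$ under $(x,y)\mapsto(\lambda^nx,2^{-n}y)$. Suppose that for all large $n$ we can cover it by $\lesssim n\rho_n^{-s}$ sets of diameter $\lesssim\rho_n$, where $\rho_n\to0$ exponentially. Then $\dimH R^*\le s$, since $R^*\subset\bigcup_{n\ge N}E^{-n}(Q_n)$ for every $N$ and $\sum_nn\rho_n^{t-s}<\infty$ for every $t>s$.

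\subsection{Case (1)}

The $2^n$ translates have diameter at most $2w$, and $2^n=w^{-s}$ by \eqref{eq:s1}. So we may take $\rho_n=w$.

\subsection{Cases (2) and (3)}

In both cases, $F\cap Q_n$ is covered by $\lesssim n$ rectangles of width $\lesssim\gamma^n$ and height $\lesssim2^{-(q-1)n}$. In case (3) the single rectangle $Q_n$ will do. In case (2), let $m$ be the largest integer with $(1-\lambda)\lambda^m\ge\gamma^n$, so that $m=(q-1)n+O(1)$. By Lemma \ref{lem:unique}, at most $m+1$ of the sets $\pi[\bu]$ with $\bu\in\Sigma_m$ meet $Q_n$. Each of them has width $\lambda^m\lesssim\gamma^n$ and height $2^{-m}$.

Hence $E^{-n}(Q_n)$ is covered by $\lesssim n2^n$ rectangles of width $\lesssim w$ and height $\lesssim2^{-qn}$. Since $w\ge2^{-n}\ge2^{-qn}$, each rectangle is covered by $\lesssim w2^{qn}$ squares of side $2^{-qn}$. By \eqref{eq:width}, the total number of squares is $\lesssim n2^nw2^{qn}=n2^{sqn}$. So we may take $\rho_n=2^{-qn}$.

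\section{Lower bounds}\label{sec:lower}

Fix $\lambda\in\EE$, $\gamma\in(0,1)$ and $z\in F$. In case (3), assume also that \eqref{eq:pairs} holds with $\kappa=\frac12$ and that $z$ satisfies the conclusion of Lemma \ref{lem:typical}. These assumptions exclude only null sets, which do not depend on $\gamma$. In the other two cases, take $\kappa=\lambda$.

\subsection{Definition of the measures}

Let $\ell=\ell(n)$ be the least integer with $\lambda^\ell\le\gamma^n/2$, so that $\lambda^{n+\ell}\gtrsim w$. Define
\[
C_n=\bigcup\{[\bu]:\bu\in\Sigma_\ell,\ \pi[\bu]\subset Q_n\},\qquad\mu_n=\nu(\,\cdot\mid\sigma^{-n}C_n).
\]
Each $\pi[\bu]$ here has diameter at most $\gamma^n/2$, and therefore
\begin{equation}\label{eq:Cn}
F\cap Q(z,\gamma^n/2)\subset\pi(C_n)\subset Q_n.
\end{equation}
In particular $C_n\ne\emptyset$ and $\pi(\limsup_n\sigma^{-n}C_n)\subset R^*$.

Let $\bi$ and $\bj$ be independent random sequences with law $\mu_n$. For an integer $k\ge0$, write $r=2^{-k}$ and
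\[
M_n(k)=\PP\bigl(\bi|_k=\bj|_k\text{ and }|\pi_I(\bi)-\pi_I(\bj)|\le r\bigr).
\]
We write $A\lessapprox B$ if $A\lesssim r^{-\epsilon}B$ for every $\epsilon$, with constants independent of $n$ and $k$. The lower bound will follow from
\begin{equation}\label{eq:goal}
M_n(k)\lessapprox r^s.
\end{equation}
Indeed, by \eqref{eq:sep}, the event $|\pi(\bi)-\pi(\bj)|<\delta2^{-k}$ has probability at most $M_n(k)$. So \eqref{eq:goal} gives the hypothesis of Lemma \ref{lem:limsup} for every $\alpha\in(0,s)$, and hence $\dimH R^*\ge s$.

\subsection{The correlation estimate}

\begin{proposition}\label{prop:main}
Put $\tau=\min\{1,r/w\}$. Then
\begin{align}
M_n(k)&\lessapprox r^D/\nu(C_n)&&\text{for all }k,\label{eq:A}\\
M_n(k)&\lessapprox2^{-n}\tau&&\text{for }k\ge n,\label{eq:B}\\
M_n(k)&\lessapprox r^D+r\kappa^{n-k}\tau&&\text{for }k\le n.\label{eq:C}
\end{align}
\end{proposition}

\begin{proof}
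We will use repeatedly that $y^{1-\epsilon}\le r^{-\epsilon}y$ whenever $y\ge r$.

Fix $\bj$. By \eqref{eq:frostman}, the sequences $\bi\in[\bj|_k]$ with $|\pi_I(\bi)-\pi_I(\bj)|\le r$ form a set of $\nu$-measure $\lessapprox2^{-k}\lambda^{-k}r=r^D$. Since $\mu_n\le\nu/\nu(C_n)$, this proves \eqref{eq:A}.

The prefixes $\bu=\bi|_n$ and $\bv=\bj|_n$ are independent and uniformly distributed in $\Sigma_n$. Given $\bj$ and $\bi|_{n+\ell}$, the law of $\bi$ is $\nu$ conditioned on a cylinder of length $n+\ell$. Applying \eqref{eq:frostman} with $m=n+\ell$ and averaging, we obtain
\begin{equation}\label{eq:tau}
\PP\bigl(|\pi_I(\bi)-\pi_I(\bj)|\le r\bigm|\bu,\bv\bigr)\lessapprox\tau.
\end{equation}

If $k\ge n$, the event defining $M_n(k)$ requires $\bu=\bv$, which has probability $2^{-n}$. Together with \eqref{eq:tau}, this proves \eqref{eq:B}.

Now let $k\le n$. Both $\pi(\sigma^n\bi)$ and $\pi(\sigma^n\bj)$ lie in $Q_n$, so $\pi_I(\bi)-\pi_I(\bj)$ differs from $\pi_I(\bu)-\pi_I(\bv)$ by at most $2w$. The event defining $M_n(k)$ therefore requires
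\[
\bu|_k=\bv|_k\qquad\text{and}\qquad|\pi_I(\sigma^k\bu)-\pi_I(\sigma^k\bv)|\le\lambda^{-k}(r+2w).
\]
These two conditions concern disjoint blocks of digits of $\bu$ and $\bv$. They hold together with probability $r\,p_{n-k}(\lambda^{-k}(r+2w))$. By \eqref{eq:pairs} and \eqref{eq:tau},
\[
M_n(k)\lessapprox r\bigl(\lambda^{-k}(r+2w)+\kappa^{n-k}\bigr)\tau.
\]
Since $(r+2w)\tau\le3r$ and $\lambda^{-k}r^2=r^D$, this proves \eqref{eq:C}.
\end{proof}

It remains to compare exponents. Note that $\tau\le(r/w)^\theta$ for every $\theta\in[0,1]$.

\subsection{Lower bound in Theorem \ref{thm:main} (1)}

Here $s\le1$. If $k\le n$, then $M_n(k)\le\PP(\bi|_k=\bj|_k)=r\le r^s$. If $k\ge n$, then \eqref{eq:B} and \eqref{eq:s1} give $M_n(k)\lessapprox2^{-n}(r/w)^s=r^s$. This proves \eqref{eq:goal}.

\subsection{Lower bound in Theorem \ref{thm:main} (2) and (3)}

By \eqref{eq:s23}, the number $(D-s)q=(1-a)(q-1)+b$ equals $b/a$ in case (2) and $bD$ in case (3). In case (2) we use the trivial bound $\nu(C_n)\ge2^{-\ell}\gtrsim2^{-bn/a}$. In case (3), \eqref{eq:Cn} and Lemma \ref{lem:typical} give $\nu(C_n)\gtrsim2^{-b(D+\epsilon)n}$ for every $\epsilon$. So in both cases
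\begin{equation}\label{eq:mass}
\nu(C_n)\gtrsim2^{-(D-s)qn-\epsilon n}\qquad\text{for every }\epsilon.
\end{equation}
Moreover, \eqref{eq:width} and $s\ge1$ give
\begin{equation}\label{eq:middle}
2^{-n}\tau\le\frac{r}{2^nw}=r\,2^{-(s-1)qn}\le r^s\qquad\text{for }k\le qn.
\end{equation}
We now check \eqref{eq:goal} in three ranges.

\begin{itemize}
\item If $k\ge qn$, then \eqref{eq:mass} and $s\le D$ give $1/\nu(C_n)\lessapprox r^{s-D}$. Apply \eqref{eq:A}.

\item If $n\le k\le qn$, combine \eqref{eq:B} with \eqref{eq:middle}.

\item If $k\le n$, we use \eqref{eq:C}. Its first term is $r^D\le r^s$. In case (3), where $\kappa=\frac12$, its second term equals $2^{-n}\tau$, which is at most $r^s$ by \eqref{eq:middle}. In case (2), where $\kappa=\lambda$, we have $w^{1/q}=\lambda^n$ and $s=1-a+1/q$. So the second term is at most
\[
r\lambda^{n-k}(r/w)^{1/q}=r^{1-a+1/q}=r^s.
\]
\end{itemize}
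This completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
The same argument gives the result on cylinder targets in \cite[Theorem 2.7]{JK}. Let $\lambda\in\EE$, let $\bz\in\Sigma$ be arbitrary, and take $\ell=\lceil n\log\gamma/\log\lambda\rceil$ and $C_n=[\bz|_\ell]$. Then $\pi(C_n)\subset Q_n$, $\lambda^{n+\ell}\gtrsim w$ and $\nu(C_n)\gtrsim2^{-bn/a}$, which is all that the lower bounds in cases (1) and (2) require. In the upper bound, $\pi(C_n)$ lies in a single rectangle of the size used in case (2). Hence $\pi(\limsup_n\sigma^{-n}C_n)$ has the dimension given in (1) when $2\lambda\gamma\le1$, and the dimension given in (2) when $2\lambda\gamma\ge1$.
\end{remark}

\end{document}
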